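\documentclass[preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The CKM Phase in Hierarchical Yukawa Models with Arbitrary Kinetic Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A phase imprinted on the Yukawa couplings predicts the CKM phase $\delta$ only if it survives the normalization of the quark fields. We show that in a hierarchical model it does, for general complex Yukawa matrices and for arbitrary complex kinetic terms of O(1). To leading order the whole unitarity triangle is fixed by one holomorphic function of the unnormalized couplings. For $N$ generations, $(N-1)(N-2)/2$ complex parameters are protected in this way and no others. For three generations we give an exact identity, non-perturbative error bounds in terms of measured quantities, and a necessary and sufficient condition for the protection. For the observed quarks the only sensitivity of O(1) is to the kinetic mixing of $s_R$ and $b_R$. Peccei's relation $\delta\simeq\delta_0$ for a universal phase in F-theory textures is shown to need neither Hermitian couplings nor canonical kinetic terms, and its first correction is computed. We also bound the CP violation that kinetic terms alone can produce, and obtain the unitarity triangle from the positions of two point-like Yukawa couplings.
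\end{abstract}
\maketitle

\section{Introduction}

Two operations separate the couplings supplied by a theory of flavor from the phase $\delta$ measured in the laboratory. The quark fields must be normalized, and the mass matrices must then be diagonalized. Both matter if CP is broken by compactification \cite{DLM,CKN} and one hopes to trace $\delta$ to geometry. In F-theory, for instance, the superpotential couplings are given by residues \cite{CCHV}, but the kinetic matrices depend on metrics and fluxes which are usually unknown. These matrices carry phases of their own.

Heckman and Vafa \cite{HV} argued that the hierarchical couplings of F-theory GUTs lead to $\sin\delta\sim O(1)$. Peccei \cite{Peccei} then computed $\delta$ at leading order for Hermitian matrices with these hierarchies and canonical kinetic terms. He found that a common phase $\delta_0$ in the off-diagonal couplings reappears as $\delta\simeq\delta_0$. He also cautioned that the idea might not survive for general complex couplings, since the passage to Hermitian form mixes up the phases.

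The diagonalization step is by now well understood in perturbation theory. Building on Hall and Rasin \cite{HR}, Yang \cite{Yang} has expressed $\delta$ through the entries of general hierarchical mass matrices and their inverses, with estimates of the next order. Arkani-Hamed, Figueiredo, Hall and Manzari \cite{AFHM} have classified sparse textures whose ``Yukawa triangle'' equals the unitarity triangle up to calculable corrections. These calculations start from canonically normalized fields and rely on small rotation angles.

The closest work on the normalization step is that of Espinosa and Ibarra \cite{EI} (see also Ref.~\cite{King}). Using triangular factors, they related the physical and the unnormalized CKM matrices by an exact equivalence transformation. They showed that the mixing angles are essentially multiplied by normalization constants, concluded that kinetic terms close to the identity are harmless, and identified $s_R$--$b_R$ kinetic mixing as the possible exception. Far from the identity the situation appears quite different. The masses and angles then change by factors of O(1), and Hiller and Schmaltz \cite{HS} proposed that such kinetic terms could generate the entire CKM phase from real couplings.

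In this paper we show that, in the hierarchical limit, bounded kinetic terms can neither create nor change the CKM phase, however far they are from the identity. Section III proves this for any number of generations and finds all the observables with this property. Section IV replaces the asymptotic statement by an exact identity with explicit bounds, and shows that our hierarchy conditions are also necessary. Section V applies the results to F-theory. The leading-order expression for $\delta$ agrees, as it must, with Refs.~\cite{HR,Yang}. The new elements are its validity for arbitrary kinetic terms and right-handed mixings, the non-perturbative control of its error, and the converse statements.

\section{Generalities}

We consider $N$ generations with
\begin{equation}
{\cal L}=i\bar QZ_Q\gamma^\mu D_\mu Q+i\bar uZ_u\gamma^\mu D_\mu u+i\bar dZ_d\gamma^\mu D_\mu d-\left(\bar QY^uu\,\tilde H+\bar QY^dd\,H+{\rm h.c.}\right).
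\end{equation}
The kinetic matrices $Z_A$, $A=Q,u,d$, are positive and Hermitian. The $Y^q$, $q=u,d$, are invertible complex matrices. In a supersymmetric theory they are the conjugates of the superpotential couplings, and the $Z_A$ are the K\"ahler metrics. The physical couplings and the CKM matrix are
\begin{equation}
\hat Y^q=Z_Q^{-1/2}Y^qZ_q^{-1/2}=U^qS^qW^{q\dagger}~~;~~V=U^{u\dagger}U^d,
\end{equation}
with $U^q,W^q$ unitary and $S^q={\rm diag}(y_1^q,\dots,y_N^q)$ positive and increasing. The condition number of a matrix is the ratio of its largest to its smallest singular value. We call a matrix \emph{bounded} if it and its inverse have norm below a fixed constant. The notation $a\asymp b$ means $a=O(b)$ and $b=O(a)$.

Instead of the polar decomposition we use
\begin{equation}\label{TDG}
Y^q=T^qD^qG^q~~;~~T\equiv(T^u)^{-1}T^d,
\end{equation}
where $T^q$ is upper triangular with unit diagonal, $D^q$ is diagonal and $G^q$ is invertible. If the lower right principal minors of $Y^q$ do not vanish, Gaussian elimination gives a unique such factorization with $G^q$ lower triangular with unit diagonal. We call this the Gauss form. For $N=3$ it reads
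\begin{equation}\label{gauss}
T^q_{13}=\frac{Y^q_{13}}{Y^q_{33}}~;~T^q_{23}=\frac{Y^q_{23}}{Y^q_{33}}~;~T^q_{12}=\frac{Y^q_{12}Y^q_{33}-Y^q_{13}Y^q_{32}}{M^q}~;~D^q={\rm diag}\Big(\frac{\det Y^q}{M^q},\frac{M^q}{Y^q_{33}},Y^q_{33}\Big),
\end{equation}
with $M^q=Y^q_{22}Y^q_{33}-Y^q_{23}Y^q_{32}$, and
\begin{equation}\label{Tent}
T_{12}=T^d_{12}-T^u_{12}~~;~~T_{23}=T^d_{23}-T^u_{23}~~;~~T_{13}=T^d_{13}-T^u_{13}-T^u_{12}T_{23}.
\end{equation}
The entries of $T$ are rational functions of the couplings and do not involve their complex conjugates.

For any matrix $M$ and $j\ge i+2$ define
\begin{equation}
\omega_{ij}(M)=\frac{M_{ij}\,M_{i+1,i+1}\cdots M_{j-1,j-1}}{M_{i,i+1}M_{i+1,i+2}\cdots M_{j-1,j}}.
\end{equation}
These ratios do not change when $M$ is multiplied, on either side, by an invertible diagonal matrix. In particular the $\omega_{ij}(V)$ are observables, and there are as many of them as there are CKM phases.

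For $N=3$ it is convenient to describe the unitarity triangle by
\begin{equation}\label{z}
z=-\frac{V_{tb}V_{td}^*}{V_{ub}V_{ud}^*}~~;~~\bar\rho-i\bar\eta=\frac1{1-z}~~;~~\alpha=-\arg z~~;~~\gamma=\arg(1-z).
\end{equation}
Unitarity gives
\begin{equation}\label{om13}
\omega_{13}(V)=(\bar\rho-i\bar\eta)\Big(1+\frac{V_{ts}V_{td}^*}{V_{us}V_{ud}^*}\Big).
\end{equation}
In the standard parametrization $|\sin(\delta-\gamma)|\le\tan\theta_{23}\sin\theta_{13}/\tan\theta_{12}$, so that the measured $\delta$ and $\gamma$ differ by less than $0.05^\circ$. The counterpart of $z$ built from the Gauss form is
\begin{equation}\label{zeta}
\zeta=1-\frac{T_{12}T_{23}}{T_{13}}=-\frac{[(Y^d)^{-1}Y^u]_{13}}{[(Y^u)^{-1}Y^d]_{13}}\;\frac{Y^d_{33}}{Y^u_{33}}\;\frac{[(Y^u)^{-1}]_{11}}{[(Y^d)^{-1}]_{11}}.
\end{equation}
The second form follows from $[(Y^u)^{-1}Y^d]_{13}=T_{13}D^d_3/D^u_1$, $Y^q_{33}=D^q_3$, $[(Y^q)^{-1}]_{11}=1/D^q_1$ and $(T^{-1})_{13}=T_{12}T_{23}-T_{13}$. For diagonal $Y^u$ its phase is, up to conventions, Yang's approximation to the Kobayashi--Maskawa phase \cite{Yang}.

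\section{Hierarchical Yukawa Models with Arbitrary Kinetic Terms}

Put $\lambda_k=|T_{k,k+1}|$, assumed non-zero. We say that a model is hierarchical if $T^q$ and $G^q$ are bounded, if
\begin{equation}\label{wolf}
T_{ij}=O(\lambda_i\lambda_{i+1}\cdots\lambda_{j-1})\qquad(i<j),
\end{equation}
and if the parameter
\begin{equation}\label{nu}
\nu=\max_{k,q}\Big\{\lambda_k~,~\frac1{\lambda_k}\Big|\frac{D^q_k}{D^q_{k+1}}\Big|\Big\}
\end{equation}
is small. Thus the mixings are small, and the mass ratios are smaller still. The right-handed mixings contained in $G^q$ need not be small.

\medskip\noindent{\bf Result 1.} {\it In a hierarchical model with arbitrary bounded $Z_Q$, $Z_u$, $Z_d$,
\begin{equation}\label{main}
\omega_{ij}(V)=\frac{T_{ij}}{T_{i,i+1}\cdots T_{j-1,j}}+O(\nu).
\end{equation}
The implied constant depends only on $N$ and on the constants in the hypotheses. On the other hand, the $2N$ masses and the $N-1$ moduli $|V_{k,k+1}|$ can be multiplied by arbitrary independent factors of O(1), up to relative errors $O(\nu)$, by a choice of bounded kinetic matrices.}

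\medskip\noindent The derivation takes four steps.

\noindent{\it Step i:}

\noindent Write $\hat Y^q=gD^qh$, where $g=Z_Q^{-1/2}T^q$ and $h=G^qZ_q^{-1/2}$ are bounded. Multiplication by a bounded matrix changes each singular value by a bounded factor, so $y^q_k\asymp|D^q_k|$. The matrix $A^q=g^{-1}U^q$ is bounded, and $gD^qh=U^qS^qW^{q\dagger}$ gives
\begin{equation}
A^q=D^q(hW^q)(S^q)^{-1}~~;~~(A^q)^{-1}=S^q(hW^q)^{-1}(D^q)^{-1}.
\end{equation}
Hence the $ij$ entries of $A^q$ and of its inverse are $O(|D^q_i/D^q_j|)$ for $i<j$, and O(1) otherwise. (Estimates of this type are familiar for graded matrices \cite{DV}.)

\noindent{\it Step ii:}

\noindent Since $U^{u\dagger}=(U^u)^{-1}$, the explicit factor $Z_Q^{-1/2}$ cancels between the two sectors, and
\begin{equation}\label{VATA}
V=(A^u)^{-1}\,T\,A^d
\end{equation}
exactly. This is a variant of the equivalence transformation of Ref.~\cite{EI}.

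\noindent{\it Step iii:}

\noindent Let $\Lambda$ be diagonal with $\Lambda_i=\lambda_i\cdots\lambda_{N-1}$ and $\Lambda_N=1$, and write $\tilde M=\Lambda^{-1}M\Lambda$. This operation divides the entry $ij$ above the diagonal by $\lambda_i\cdots\lambda_{j-1}$, and multiplies the entry $ji$ by the same number. By Eq.~(\ref{wolf}), $\tilde T$ is bounded, with $|\tilde T_{k,k+1}|=1$. By Step i and Eq.~(\ref{nu}), all off-diagonal entries of $\tilde A^q$ and of its inverse are $O(\nu)$. Their diagonal entries are O(1), and they are bounded away from zero because the two matrices multiply to the identity. Therefore
\begin{equation}\label{Vt}
\tilde V=P_u\,\tilde T\,P_d+O(\nu),
\end{equation}
with $P_u,P_d$ diagonal and bounded. The ratios $\omega_{ij}$ are insensitive to $\Lambda$, $P_u$ and $P_d$, and their denominators stay away from zero. This proves Eq.~(\ref{main}).

Equation (\ref{Vt}) and its inverse, with $V^{-1}=V^\dagger$, also show that $V_{ij}$ and $V_{ji}$ are $O(\lambda_i\cdots\lambda_{j-1})$, that $|V_{k,k+1}|\asymp\lambda_k$, and hence that $|V_{kk}|=1+O(\nu^2)$.

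\noindent{\it Step iv:}

\noindent Given positive bounded diagonal matrices $E_A$, choose $Z_Q=T^uE_Q^{-2}T^{u\dagger}$ and $Z_q=G^{q\dagger}E_q^{-2}G^q$. Up to a unitary change of basis,
\begin{equation}
\hat Y^u=E_QD^uE_u~~;~~\hat Y^d=E_QTD^dE_d.
\end{equation}
Since $T=1+O(\nu)$, the masses are $y^q_k=|D^q_k|E_{Q,k}E_{q,k}[1+O(\nu)]$. Here $P_u=E_Q$ up to phases, and $|V_{kk}|=1+O(\nu^2)$ fixes $|P_{d,k}|=1/E_{Q,k}+O(\nu)$. Thus $|V_{k,k+1}|=\lambda_k(E_{Q,k}/E_{Q,k+1})[1+O(\nu)]$, which proves the second statement.

\medskip\noindent We add three remarks.
\begin{enumerate}
\item The $N-1$ moduli $|V_{k,k+1}|$ and the $(N-1)(N-2)/2$ complex numbers $\omega_{ij}(V)$ account for all $(N-1)^2$ parameters of $V$. At leading order, therefore, an observable is independent of the kinetic terms exactly when it is a function of the $\omega_{ij}$.
\item For $N=3$, Eqs.~(\ref{om13}) and (\ref{main}) give
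\begin{equation}\label{apex}
\bar\rho-i\bar\eta=\frac{T_{13}}{T_{12}T_{23}}+O(\nu)~~;~~\delta=\arg\frac{T_{12}T_{23}}{T_{13}}+O(\nu),
\end{equation}
the second relation holding when $|T_{13}|\asymp\lambda_1\lambda_2$. In particular, real couplings give $\bar\eta=O(\nu)$, whatever the phases in the $Z_A$.
\item The $\omega_{ij}(T)$ are exactly invariant under diagonal rescalings of the fields. Large diagonal wave-function factors can therefore be moved into $Y^q$ before the hypotheses are checked. The approximate scale independence of $\bar\rho$ and $\bar\eta$ \cite{OP} reflects this simpler invariance, which has also been used to construct holomorphic observables for leptons \cite{Chen}.
\end{enumerate}

\section{Exact Bounds for Three Generations}

In nature $\nu$ is not very small, so it is important to know the constants in Eq.~(\ref{apex}). We now determine them without expanding in any parameter. We assume only that the masses in each sector are distinct and that the four elements of $V$ in Eq.~(\ref{z}) do not vanish.

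Let $|u\rangle,|c\rangle,|t\rangle$ and $|d\rangle,|s\rangle,|b\rangle$ be the columns of $U^u$ and $U^d$, so that $V_{ub}=\langle u|b\rangle$ and so on. Write $r_{uc}=m_u/m_c$, and similarly for the other mass ratios. For each species $A$ consider the vectors $H_A=Z_A^{1/2}e_3$ and $L_A=Z_A^{-1/2}e_1$, where the $e_i$ are the unit vectors of the flavor basis. Let $\xi_A$ be an upper bound on the tangent of the angle between $H_A$ and the heaviest mass eigenstate of that species, and on the tangent of the angle between $L_A$ and the lightest one. For $A=Q$ these states are taken to be $|t\rangle$ and $|u\rangle$. For $A=u,d$ they are columns of $W^A$.

\medskip\noindent{\bf Result 2.} {\it For any Yukawa and kinetic matrices for which $\zeta$ is defined,
\begin{equation}\label{exact}
\zeta=z\,\frac{(1+w_1)(1+w_3)(1+w_5)}{(1+w_2)(1+w_4)(1+w_6)}~~;~~|w_i|\le B_i,
\end{equation}
where
\begin{align}
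B_1&=\big[\xi_ur_{ct}(|V_{cd}|+r_{uc})+\xi_dr_{ds}(|V_{ts}|+r_{sb})+\xi_u\xi_dr_{ct}r_{ds}\big]/|V_{td}|,\nonumber\\
B_2&=\big[\xi_ur_{uc}(|V_{cb}|+r_{ct})+\xi_dr_{sb}(|V_{us}|+r_{ds})+\xi_u\xi_dr_{uc}r_{sb}\big]/|V_{ub}|,\nonumber\\
B_3&=\big[(\xi_Q+\xi_dr_{sb})\sqrt{1-|V_{tb}|^2}+\xi_Q\xi_dr_{sb}\big]/|V_{tb}|,\label{B}\\
B_4&=\xi_Q\xi_ur_{ct}~~;~~B_5=\xi_Q\xi_ur_{uc},\nonumber\\
B_6&=\big[(\xi_Q+\xi_dr_{ds})\sqrt{1-|V_{ud}|^2}+\xi_Q\xi_dr_{ds}\big]/|V_{ud}|.\nonumber
\end{align}
If all $B_i<1$, then $|\ln(\zeta/z)|\le-\sum_i\ln(1-B_i)$ and $|\arg(\zeta/z)|\le\sum_i\arcsin B_i$.}

\medskip\noindent To see this, insert $Y^q=Z_Q^{1/2}\hat Y^qZ_q^{1/2}$ in the second form of Eq.~(\ref{zeta}). One obtains
\begin{equation}\label{six}
\zeta=-\frac{\langle\tilde d|\tilde t\rangle}{\langle\tilde u|\tilde b\rangle}\;\frac{\langle H_Q|\tilde b\rangle}{\langle H_Q|\tilde t\rangle}\;\frac{\langle\tilde u|L_Q\rangle}{\langle\tilde d|L_Q\rangle},
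\end{equation}
with $\tilde t=\hat Y^uH_u$, $\tilde b=\hat Y^dH_d$, $\tilde u=(\hat Y^{u\dagger})^{-1}L_u$ and $\tilde d=(\hat Y^{d\dagger})^{-1}L_d$. Each vector occurs once in the numerator and once in the denominator, so we may rescale it at will. In the mass basis the rescaled vectors are
\begin{align}
|\tilde t\rangle&=|t\rangle+r_{ct}\big(a_1|c\rangle+r_{uc}a_2|u\rangle\big),&|\tilde u\rangle&=|u\rangle+r_{uc}\big(a'_1|c\rangle+r_{ct}a'_2|t\rangle\big),\nonumber\\
|\tilde b\rangle&=|b\rangle+r_{sb}\big(b_1|s\rangle+r_{ds}b_2|d\rangle\big),&|\tilde d\rangle&=|d\rangle+r_{ds}\big(b'_1|s\rangle+r_{sb}b'_2|b\rangle\big),
\end{align}
where $\|a\|,\|a'\|\le\xi_u$ and $\|b\|,\|b'\|\le\xi_d$. Likewise $H_Q$ and $L_Q$ equal $|t\rangle$ and $|u\rangle$ plus orthogonal vectors of length at most $\xi_Q$.

Reading Eq.~(\ref{six}) from left to right, numerator first, we define the $w_i$ by equating its six scalar products to $V_{td}^*(1+w_1)$, $V_{ub}(1+w_2)$, $V_{tb}(1+w_3)$, $1+w_4$, $1+w_5$ and $V_{ud}^*(1+w_6)$. Each product has two terms linear in the corrections and one bilinear term, and bounding these separately gives Eq.~(\ref{B}). For $w_3$ and $w_6$ one uses that the part of $|b\rangle$ orthogonal to $|t\rangle$, and vice versa, has length $\sqrt{1-|V_{tb}|^2}$, and similarly for $|d\rangle$ and $|u\rangle$. For $w_4$ and $w_5$ the linear terms vanish.

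It remains to bound the $\xi_A$. Let $r_q$ be the larger of the two ratios of adjacent masses in sector $q$. Suppose that $\hat Y^q=gDh$, where $D$ is diagonal with $|D_1|\le|D_2|\le|D_3|$, and where $g$ and $h$ have condition numbers at most $e^{\ell_Q}$ and $e^{\ell_q}$. Suppose also that $p_q\equiv r_qe^{\ell_Q+\ell_q}<1$. Appendix A locates the vectors $g^{\dagger-1}e_3$, $ge_1$, $h^{-1}e_3$ and $h^\dagger e_1$ relative to the mass eigenstates. Whenever the first two, taken in the up sector, are $H_Q$ and $L_Q$, and the last two are $H_q$ and $L_q$, it shows that one may take
\begin{equation}\label{xi}
\xi_Q=\frac{1+p_u}{1-r_u^2}\,(\sinh\ell_Q+r_u\sinh\ell_u)~~;~~\xi_q=\frac{1+p_q}{1-r_q^2}\,(\sinh\ell_q+r_q\sinh\ell_Q).
\end{equation}
This applies to the Gauss form, with $g=Z_Q^{-1/2}T^q$ and $h=G^qZ_q^{-1/2}$, because $T^q$ and $G^{q\dagger}$ fix $e_1$ while $T^{q\dagger}$ and $G^q$ fix $e_3$. It also allows us to compare two choices of kinetic terms.

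\medskip\noindent{\bf Result 3.} {\it Let $z_0$ be computed from the same $Y^q$ with trial kinetic matrices $Z_A^0$. Let the ratio of the extreme eigenvalues of $(Z_A^0)^{-1}Z_A$ be at most $\kappa_A=e^{2\ell_A}$, with $p_u,p_d<1$. Then Eqs.~(\ref{exact}), (\ref{B}) and (\ref{xi}) hold with $z_0$ in place of $\zeta$.}

\medskip\noindent Indeed, we can redefine the fields so that $Z_A^0=1$, $Y^u=S_0^u$ and $Y^d=V_0S_0^d$, where $S_0^q$ and $V_0$ are the trial eigenvalues and mixing matrix. In this basis Eq.~(\ref{zeta}) gives $\zeta=z_0$. Equation (\ref{xi}) applies with $h=Z_q^{-1/2}$, and with $g=Z_Q^{-1/2}$ in the up sector and $g=Z_Q^{-1/2}V_0$ in the down sector.

Apart from the $\kappa_A$, only the physical masses and mixings enter these bounds. We evaluate them at the scale $M_Z$, using the rounded central values \cite{PDG,HZ}
\begin{gather}
|V_{us}|=|V_{cd}|=0.225,\quad|V_{cb}|=0.0418,\quad|V_{ts}|=0.0411,\quad|V_{ub}|=0.00373,\quad|V_{td}|=0.00858,\nonumber\\
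r_{uc}=0.0020,\quad r_{ct}=0.0037,\quad r_{ds}=0.050,\quad r_{sb}=0.019.\label{data}
\end{gather}
Substitution gives the following values, with the last column rounded up.
\begin{center}
\begin{tabular}{c|cc|ccccc|c}
$(\kappa_Q,\kappa_u,\kappa_d)$&$\xi_Q=\xi_u$&$\xi_d$&$B_1$&$B_2$&$B_3$&$B_4+B_5$&$B_6$&$|\arg(z_0/z)|$\\\hline
$(2,2,1)$&0.358&0.019&0.042&0.036&0.016&0.001&0.084&$<11^\circ$\\
$(2,2,2)$&0.358&0.410&0.182&0.585&0.019&0.001&0.095&$<54^\circ$\\
$(20,20,1)$&2.29&0.131&0.277&0.243&0.103&0.030&0.546&$<72^\circ$
\end{tabular}
\end{center}
If the $Y^q$ and the $Z_A^0$ are real, so is $z_0$. Since $\alpha=(91.0\pm2.8)^\circ$ \cite{AFHM}, the kinetic terms would then have to turn $z$ by more than $80^\circ$. It follows that real couplings cannot produce the observed triangle if all three $Z_A$ have condition number at most 2. If $Z_d$ is real we may take $Z_d^0=Z_d$, and then at least one of $Z_Q$ and $Z_u$ must have condition number larger than 20. These are texture-independent constraints on the mechanism of Ref.~\cite{HS}.

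One may ask whether the conditions in Eq.~(\ref{nu}) are an artifact of our estimates. They are not. Define the sensitivity $\Sigma$ as the largest value of $|d\ln z/d\tau|$ at $\tau=0$ under
\begin{equation}\label{var}
\hat Y^q\to(1+\tau X/2)\,\hat Y^q\,(1+\tau X^q/2),
\end{equation}
where $X,X^u,X^d$ are Hermitian with norm at most one. This is the general infinitesimal change of the kinetic terms.

\medskip\noindent{\bf Result 4.} {\it If $r_u,r_d\le1/2$, then
\begin{equation}\label{Sigma}
\Sigma\ge\max\Big\{\Big|\frac{V_{cd}}{V_{ud}}\Big|,~\Big|\frac{V_{cb}}{V_{tb}}\Big|,~r_{sb}\Big|\frac{V_{cd}}{V_{ub}}\Big|,~r_{ct}\Big|\frac{V_{cd}}{V_{td}}\Big|,~r_{ds}\Big|\frac{V_{cb}}{V_{td}}\Big|,~r_{uc}\Big|\frac{V_{cb}}{V_{ub}}\Big|\Big\}.
\end{equation}
For a family of such models in which the three sides of the unitarity triangle remain comparable, $\Sigma\to0$ if and only if
\begin{equation}\label{iff}
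|V_{ud}|,|V_{tb}|\to1~~;~~\frac{r_{uc}+r_{ds}}{|V_{cd}|}\to0~~;~~\frac{r_{ct}+r_{sb}}{|V_{cb}|}\to0.
\end{equation}
In that case $z_0/z\to1$ uniformly for all bounded $\kappa_A$.}

\medskip\noindent The proof is in Appendix B. For the values (\ref{data}) the six entries of Eq.~(\ref{Sigma}) are $0.23$, $0.042$, $1.1$, $0.097$, $0.24$ and $0.022$. The third one comes from $s_R$--$b_R$ kinetic mixing, the effect noticed in Ref.~\cite{EI}, and it is the only one of O(1). Any bound covering general $Z_d$ must contain it.

\section{Universal and Geometric Phases in F-Theory GUTs}

The couplings of Refs.~\cite{HV,Peccei} scale as
\begin{equation}\label{HVtex}
Y^u\sim\begin{pmatrix}\epsilon^8&\epsilon^6&\epsilon^4\\\epsilon^6&\epsilon^4&\epsilon^2\\\epsilon^4&\epsilon^2&1\end{pmatrix}~~;~~Y^d\sim\begin{pmatrix}\epsilon^5&\epsilon^4&\epsilon^3\\\epsilon^4&\epsilon^3&\epsilon^2\\\epsilon^3&\epsilon^2&1\end{pmatrix}.
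\end{equation}
We allow arbitrary complex coefficients, requiring only that the leading terms of $D^q_k$, $T_{12}$, $T_{23}$, $T_{13}$ and $T_{12}T_{23}-T_{13}$ do not cancel. The Gauss form then has $T^q,G^q=1+O(\epsilon)$, $D^u\sim(\epsilon^8,\epsilon^4,1)$ and $D^d\sim(\epsilon^5,\epsilon^3,1)$. Also $\lambda_1\asymp\epsilon$, $\lambda_2\asymp\epsilon^2$ and $|T_{13}|\asymp\epsilon^3$. The model is thus hierarchical with $\nu\asymp\epsilon$, and Eq.~(\ref{apex}) gives, for any bounded kinetic terms,
\begin{equation}\label{LO}
\delta=\arg\left[\frac{Y^d_{12}Y^d_{33}}{Y^d_{22}Y^d_{13}}\left(\frac{Y^d_{23}}{Y^d_{33}}-\frac{Y^u_{23}}{Y^u_{33}}\right)\right]+O(\epsilon).
\end{equation}
For Hermitian couplings this is Peccei's result $\delta=\delta_3^d+\delta_{\rm r}$. But no entry below the diagonal appears in it, and neither does any $Z_A$.

Suppose then that the diagonal entries are positive and that $Y^q_{ij}=y^q_{ij}e^{i\delta_0}$, $y^q_{ij}>0$, for $i<j$. Normalize $Y^q_{33}=1$ and put $\Delta=y^d_{23}-y^u_{23}$. Equation (\ref{LO}) gives
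\begin{equation}
\delta=\delta_0+O(\epsilon)\quad(\Delta>0)~~;~~\delta=\delta_0+\pi+O(\epsilon)\quad(\Delta<0).
\end{equation}
This holds for Hermitian couplings, for complex symmetric ones, and for those with unrelated phases below the diagonal. The universal phase therefore survives the objection raised in Ref.~\cite{Peccei}. The individual phases are indeed changed by the passage to Hermitian form, but the combination that determines $\delta$ is not, to leading order.

One more order can be obtained if the $Z_A$ are diagonal up to $O(\epsilon)$. After a diagonal rescaling, all the $\ell_A$ and $\xi_A$ are $O(\epsilon)$. Equation (\ref{Vt}) and its inverse give $|V_{ub}|\asymp|V_{td}|\asymp\epsilon^3$, so that all $B_i$ are $O(\epsilon^2)$. Hence $\delta=\arg(T_{12}T_{23}/T_{13})+O(\epsilon^2)$. For Hermitian couplings with a universal phase,
\begin{equation}
T^q_{12}=\frac{y^q_{12}e^{i\delta_0}-y^q_{13}y^q_{23}}{D^q_2}~~;~~\frac{T_{13}}{T_{23}}=\frac{y^d_{13}-y^u_{13}-T^u_{12}\Delta}{\Delta},
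\end{equation}
with $D^q_2=Y^q_{22}-(y^q_{23})^2$. Expanding the two arguments for $\Delta>0$, we find
\begin{equation}
\delta=\delta_0+\sin\delta_0\left[\frac{y^d_{13}y^d_{23}}{y^d_{12}}+\frac{y^u_{12}\,\Delta}{D^u_2\,y^d_{13}}-\frac{y^u_{13}y^u_{23}Y^d_{22}}{D^u_2\,y^d_{12}}\right]+O(\epsilon^2).
\end{equation}
Each term in the bracket is $O(\epsilon)$. For $\delta_0=\pi/3$ and $\epsilon\simeq0.22$ its natural size is about $10^\circ$.

Result 1 also makes it possible to compute $\delta$ from geometry without knowing any metric. In F-theory the up and down couplings arise at two points $\sigma_u$ and $\sigma_d$ of the curve which supports the doublets, and the separation of these points contributes to the mixing \cite{HV2,RS,CMZ}. Let $f(\sigma)$ be the column of three holomorphic wave functions that multiplies $\bar Q$. Near a point $\sigma=0$ one can choose a basis and a local frame in which
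\begin{equation}
f=\big(\sigma^n[1+O(\sigma)],~\sigma^m[1+O(\sigma)],~1\big)^T,\qquad0<m<n.
\end{equation}
At a generic point $(m,n)=(1,2)$. We assume that the couplings have a derivative expansion
\begin{equation}\label{jet}
Y^q=\sum_{k=0}^{k_0}\epsilon^kf^{(k)}(\sigma_q)\,(g^q_k)^T,
\end{equation}
with fixed vectors $g_k^q$, of which $g_0^q,g_1^q,g_2^q$ are linearly independent. We also assume that the separation dominates the mixing, $|\epsilon|\ll|\sigma_d|\ll1$. Fix $x=\sigma_u/\sigma_d\ne0$, with $x^m\neq1$ and $x^{n-m}\ne1$. Appendix C shows that $|V_{us}|\asymp|\sigma_d|^{n-m}$, that $|V_{cb}|\asymp|\sigma_d|^m$, and that
\begin{equation}\label{geo}
\bar\rho-i\bar\eta=\frac{m(1-x^n)-nx^{n-m}(1-x^m)}{n(1-x^m)(1-x^{n-m})}+O\big(|\sigma_d|+|\epsilon/\sigma_d|\big).
\end{equation}
The vectors $g_k^q$ and the bounded kinetic terms have all dropped out. There are three consequences.
\begin{enumerate}
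\item At a generic point the fraction equals $1/2$ for every $x$. The triangle collapses and $\delta\to0$, even if every coupling has a phase of O(1). In this regime the separation of the Yukawa points cannot be the sole source of mixing.
\item At a cusp, $(m,n)=(2,3)$, the mixings follow the Wolfenstein pattern $\sigma_d,\sigma_d^2,\sigma_d^3$, and $\bar\rho-i\bar\eta\to(2+x)/[3(1+x)]$. The CKM phase is then a function of the ratio of two positions.
\item The fraction $F(x)$ has real coefficients and obeys $F(x)+F(1/x)=1$. Hence $\bar\rho\to1/2$ whenever $|x|=1$. Two points related by a rotation about $\sigma=0$, for instance by $2\pi/3$, give an isosceles triangle, which the data exclude.
\end{enumerate}

\section{Discussion}

In a hierarchical model the flavor observables fall into two classes. The masses and the angles between adjacent generations cannot be predicted without the kinetic terms. The remaining parameters, which include all the CKM phases, are fixed at leading order by the holomorphic couplings. Since the $Z_A$ have positive determinants, $\arg\det\hat Y^q=\arg\det Y^q$ as well. The weak phase thus shares, to leading order, a property that the strong phase has exactly.

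The limits of this conclusion should be kept in mind. The measured $m_s/m_b$ is only about half of $|V_{cb}|$, so a numerical prediction for $\delta$ does require some information on the 23 entry of $Z_d$. By Result 4 this requirement cannot be removed. A rough bound on the kinetic matrices is also needed, since unrestricted $Z_Q$, $Z_u$ and $Z_d$ can turn any invertible couplings into any masses and mixings. Finally, Eq.~(\ref{geo}) follows from the ansatz (\ref{jet}), and we have not constructed a compactification with the cusp discussed above. Within these limits, Eqs.~(\ref{exact}), (\ref{B}) and (\ref{xi}) turn a calculation of the superpotential into a prediction for the unitarity triangle with a guaranteed error.

\appendix
\section{Location of the Mass Eigenstates}

Let $\hat Y=gDh$ be as in Section IV. Write $r$ for the larger ratio of adjacent singular values of $\hat Y$, and $e^{\ell_L}$, $e^{\ell_R}$ for the bounds on the condition numbers of $g$ and $h$. Assume $p=re^{\ell_L+\ell_R}<1$ and define
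\begin{equation}
\xi_L=\frac{1+p}{1-r^2}(\sinh\ell_L+r\sinh\ell_R)~~;~~\xi_R=\frac{1+p}{1-r^2}(\sinh\ell_R+r\sinh\ell_L).
\end{equation}
We show that $v=g^{\dagger-1}e_3$ and $v'=h^{-1}e_3$ make angles with the heaviest left and right singular vectors of $\hat Y$ whose tangents are at most $\xi_L$ and $\xi_R$. Applying this to $\hat Y^{\dagger-1}=g^{\dagger-1}D^{\dagger-1}h^{\dagger-1}$, with the order of the indices reversed, gives the same bounds for $ge_1$ and $h^\dagger e_1$ relative to the lightest singular vectors. Bounds of a related kind are studied in multiplicative perturbation theory \cite{EIp}.

We use the Kantorovich inequality in the following form. A positive matrix $K$ with condition number at most $e^{2\ell}$ turns any vector through an angle whose tangent is at most $\sinh\ell$. To check this, let the spectrum lie in $[k_-,k_+]$, and put $\mu=a^\dagger Ka$ for a unit vector $a$. Then $(K-k_-)(k_+-K)\ge0$ gives
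\begin{equation}
\|Ka\|^2\le(k_++k_-)\mu-k_+k_-\le\frac{(k_++k_-)^2}{4k_+k_-}\,\mu^2\le\mu^2\cosh^2\ell.
\end{equation}

Now set $K=(gg^\dagger)^{-1}$ and $R=(h^\dagger h)^{-1}$. Then $K\hat Yv'=D_3v$ and $R\hat Y^\dagger v=D_3^*v'$. Moreover $R\hat Y^\dagger K\hat Y=h^{-1}D^\dagger Dh$, so that $v'$ is the eigenvector of this matrix with the largest eigenvalue.

Replace $K$ and $R$ by $K^s$ and $R^s$, with $0\le s\le1$. The eigenvalues become the squared singular values of $K^{s/2}\hat YR^{s/2}$. The ratio of the second of these singular values to the largest is at most $p<1$. The leading eigenvector $v'_s$ therefore varies continuously with $s$, and so does $v_s=K^s\hat Yv'_s$. They obey $v'_s\propto R^s\hat Y^\dagger v_s$.

Let $\tau_L$ and $\tau_R$ be the tangents of the angles that $v_s$ and $v'_s$ make with the heaviest singular vectors of $\hat Y$. Both vanish at $s=0$. Acting with $\hat Y$ or $\hat Y^\dagger$ multiplies such a tangent by at most $r$. The triangle inequality for angles between rays then gives $\arctan\tau_L\le\arctan(r\tau_R)+\arctan(\sinh\ell_L)$, and the same with $L$ and $R$ exchanged. It follows that
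\begin{equation}
\tau_L-r\tau_R\le(1+r\tau_L\tau_R)\sinh\ell_L~~;~~\tau_R-r\tau_L\le(1+r\tau_L\tau_R)\sinh\ell_R.
\end{equation}
As long as $\tau_L\le e^{\ell_L}$ and $\tau_R\le e^{\ell_R}$ we have $r\tau_L\tau_R\le p$. Adding $r$ times one inequality to the other then yields $\tau_L\le\xi_L$ and $\tau_R\le\xi_R$.

Finally, $2(\sinh\ell_L+r\sinh\ell_R)\le(1-r^2)e^{\ell_L}$, because the two sides are equal at $r=e^{-\ell_L-\ell_R}$ and their difference is monotonic in $r$. Thus $\xi_L\le\frac12(1+p)e^{\ell_L}<e^{\ell_L}$, and likewise $\xi_R<e^{\ell_R}$. By continuity the tangents never reach $e^{\ell_L}$ and $e^{\ell_R}$, and the bounds hold up to $s=1$.

\section{Variation of the Unitarity Triangle}

Work in the mass basis of sector $q$. For $j\ne k$ let $r_{jk}$ be the lighter mass divided by the heavier one, and define
\begin{equation}
f_{jk}=\frac{r_{jk}}{1-r_{jk}^2}~~;~~\Xi_{jk}=X^q_{jk}+r_{jk}X_{jk}.
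\end{equation}
Under Eq.~(\ref{var}), the derivative of $(\hat Y\hat Y^\dagger)_{jk}$ is $\frac12(y_j^2+y_k^2)X_{jk}+y_jy_kX^q_{jk}$. First-order perturbation theory then gives
\begin{equation}
\frac{d|k\rangle}{d\tau}=\pm\Big[\frac12(X-X_{kk})|k\rangle+\sum_{j\ne k}f_{jk}\,\Xi_{jk}|j\rangle\Big],
\end{equation}
with the upper sign for $k=t,b$ and the lower sign for $k=u,d$. We insert this in $z=-\langle d|t\rangle\langle t|b\rangle/(\langle d|u\rangle\langle u|b\rangle)$, and use the orthogonality of the $d$ and $b$ columns of $V$. The result is
\begin{align}
\frac{d\ln z}{d\tau}={}&\frac{V_{cd}^*}{V_{ud}^*}X_{cu}+\frac{V_{cb}}{V_{tb}}X_{tc}-\frac{V_{cd}^*V_{cb}}{V_{ud}^*V_{tb}}X_{tu}\nonumber\\
&+f_{sb}\Big(\frac{V_{ts}}{V_{tb}}-\frac{V_{us}}{V_{ub}}\Big)\Xi_{sb}+f_{ds}\Big(\frac{V_{us}^*}{V_{ud}^*}-\frac{V_{ts}^*}{V_{td}^*}\Big)\Xi_{ds}\nonumber\\
&+f_{ct}\Big(\frac{V_{cd}^*}{V_{td}^*}\Xi_{ct}+\frac{V_{cb}}{V_{tb}}\Xi_{tc}\Big)+f_{uc}\Big(\frac{V_{cb}}{V_{ub}}\Xi_{uc}+\frac{V_{cd}^*}{V_{ud}^*}\Xi_{cu}\Big)+\cdots,
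\end{align}
where the omitted terms are linear in $\Xi_{db}$, $\Xi_{ut}$ and $\Xi_{tu}$.

First take $X=0$, and let one conjugate pair of entries of one $X^q$ have modulus one, all others being zero. The cofactors of a unitary matrix give $|V_{ts}V_{ub}-V_{us}V_{tb}|=|V_{cd}|$ and $|V_{us}V_{td}-V_{ts}V_{ud}|=|V_{cb}|$. Also $f_{jk}\ge r_{jk}$, and the maximum of $|a\Xi+b\Xi^*|$ over $|\Xi|=1$ is $|a|+|b|$. This proves the last four bounds in Eq.~(\ref{Sigma}).

Next let the only entries of $X$ be the pair $X_{cu},X_{uc}$, or the pair $X_{tc},X_{ct}$, of modulus one. Choose $X^q_{jk}=-r_{jk}X_{jk}$ off the diagonal and zero on it, so that every $\Xi_{jk}$ vanishes. The Frobenius norm of $X^q$ is at most $\sqrt2\,r_q<1$, so this choice is allowed. It gives the first two bounds.

Now suppose that $|V_{ub}V_{ud}|\asymp|V_{td}V_{tb}|\asymp|V_{cb}V_{cd}|$. If $\Sigma\to0$, then $V_{cd}/V_{ud}$ and $V_{cb}/V_{tb}$ tend to zero. So do $V_{td}/V_{ud}$ and $V_{ub}/V_{tb}$, whose moduli are comparable to the modulus of their product. Hence $|V_{ud}|,|V_{tb}|\to1$ and $|V_{ub}|\asymp|V_{td}|\asymp|V_{cb}V_{cd}|$. The last four entries of Eq.~(\ref{Sigma}) then give the rest of Eq.~(\ref{iff}).

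Conversely, under Eq.~(\ref{iff}) one has $|V_{us}|\le\sqrt{1-|V_{ud}|^2}\asymp|V_{cd}|$ and $|V_{ts}|\le\sqrt{1-|V_{tb}|^2}\asymp|V_{cb}|$. Every coefficient in Eq.~(\ref{B}) then tends to zero, and Result 3 gives $z_0/z\to1$ for bounded $\kappa_A$. Since $\xi_A=O(\tau)$ for the variation (\ref{var}), it also gives $\Sigma\to0$.

\section{Couplings Localized at Two Points}

Put $\Lambda_0={\rm diag}(\sigma_d^n,\sigma_d^m,1)$ and $\hat\epsilon=\epsilon/\sigma_d$, and write $f(\sigma)=\Lambda_0\,\phi(\sigma/\sigma_d)$. Then $\phi(s)=(s^n,s^m,1)^T+O(\sigma_d)$, and the same holds for its derivatives. Equation (\ref{jet}) becomes
\begin{equation}
Y^q=\Lambda_0\sum_k\hat\epsilon^k\phi^{(k)}(s_q)(g_k^q)^T~~;~~s_u=x,\quad s_d=1.
\end{equation}
The matrix $\Phi$ with columns $\phi'',\phi',\phi$ is bounded, since its determinant tends to $mn(n-m)s_q^{m+n-3}\ne0$. With $E={\rm diag}(\hat\epsilon^2,\hat\epsilon,1)$ we thus have $Y^q=\Lambda_0\Phi EG'$, where $G'=(g^q_2,g^q_1,g^q_0)^T+O(\hat\epsilon)$ is bounded.

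Gaussian elimination gives $\Phi=\hat T^qL$, with $L$ lower triangular and bounded. By Eq.~(\ref{gauss}), up to $O(\sigma_d)$,
\begin{equation}
\hat T^q_{13}=s_q^n~~;~~\hat T^q_{23}=s_q^m~~;~~\hat T^q_{12}=\frac nm\,s_q^{n-m}.
\end{equation}
The matrix $E^{-1}LE$ is also bounded. Hence $Y^q$ has the form (\ref{TDG}), with
\begin{equation}
T^q=\Lambda_0\hat T^q\Lambda_0^{-1}~~;~~D^q=\Lambda_0E~~;~~G^q=E^{-1}LEG'.
\end{equation}
Equation (\ref{Tent}) now gives, up to corrections of relative order $\sigma_d$ in the powers shown,
\begin{equation}
T_{12}=\sigma_d^{n-m}\,\frac nm(1-x^{n-m})~;~T_{23}=\sigma_d^m(1-x^m)~;~T_{13}=\sigma_d^n\Big[1-x^n-\frac nmx^{n-m}(1-x^m)\Big].
\end{equation}
The ratios of adjacent entries of $D^q$ are $\hat\epsilon\,\sigma_d^{n-m}$ and $\hat\epsilon\,\sigma_d^m$. The model is therefore hierarchical with $\nu=O(|\sigma_d|+|\hat\epsilon|)$, and Eq.~(\ref{apex}) gives Eq.~(\ref{geo}).

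\end{document}
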